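\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gof}{\mathrm{gof}}
\newcommand{\ts}{\mathrm{ts}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{Exact Rates for Differentially Private Wasserstein Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax separation radius of differentially private Wasserstein-$p$ goodness-of-fit testing on $[0,1]^d$ in the critical dimension $d=4p$, the case left open by Lee, Kim and Park. With no assumption on the distributions, its non-private part is $n^{-1/2}\log^{1/4}n$ for $p=1$ and $n^{-1/2}$ for $p>1$. On general compact metric spaces, we reduce the gap between the upper and lower bounds from $\log^{3/2}n\log\log n$ to $\log n$, and we show that covering numbers cannot determine the radius up to constants. We also find the exact goodness-of-fit and two-sample rates on $\mathbb R^d$ under an exponential tail condition. As a by-product, we remove the logarithm from the Fournier--Guillin bound for empirical measures on the cube when $d=2p>2$.
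\end{abstract}

\section{Introduction}
How far apart must two distributions be, in transport cost, before a private test can tell them apart? \citet{LKP} answered this question up to logarithmic factors on every compact metric space. On $[0,1]^d$ their bounds match up to constants, except for goodness-of-fit testing with $d=4p$. In that case the non-private term of their upper bound is $n^{-1/2}\log n\log\log n$, while their lower bound is $n^{-1/2}\log^{1/4}n$ for $p=1$ and $n^{-1/2}$ for $p>1$.

They asked whether the gap at $(d,p)=(4,1)$ can be closed, and whether a logarithm is needed in the other critical cases. They also asked whether their covering-number bounds can be unified up to constants, and whether the logarithms on unbounded domains can be removed. We answer these four questions.

\subsection{Our contributions}
Theorem~\ref{thm:cube} shows that the $\epsilon$-differentially private ($\epsilon$-DP) goodness-of-fit radius on $[0,1]^{4p}$, measured in $W_p^p$, has order
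\[
\frac{\ell_n}{\sqrt n}\vee\frac1{(n\sqrt\epsilon)^{1/2}}\vee\frac1{n\epsilon},
\qquad
\ell_n=\begin{cases}\log^{1/4}n,&p=1,\\ 1,&p>1,\end{cases}
\]
whenever $n\epsilon\ge1$. Thus $(4,1)$ is the only pair $(d,p)$ for which a logarithm occurs. The main tool for $p>1$ is a transport inequality adapted to the null distribution (Proposition~\ref{prop:transport}). Informally, it says that only boundedly many resolutions matter near a typical point, although which ones matter varies from point to point.

For general compact spaces, Theorem~\ref{thm:upper} improves the upper bounds of \citet{LKP} for both testing problems. We combine all resolutions before adding noise, so that no error or privacy budget is divided among them. Theorem~\ref{thm:lower} shows that the new bound is the best possible in terms of covering numbers. This holds for arbitrary covering numbers if $n\epsilon^2\ge\log n$, and for every $\epsilon$ if they grow polynomially. In the remaining cases we lose at most a factor $\log^{1/4}n$. In particular, some space with covering numbers within a factor two of those of $[0,1]^{4p}$ has $\ell_n=\log^{3/4}n$. Hence covering numbers do not characterize the radius.

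On $\mathbb R^d$ with exponential tails, Theorem~\ref{thm:unbounded} shows that the rates are those of the cube, with $1/(n\epsilon)$ replaced by $\log^p(en\epsilon)/(n\epsilon)$.

\subsection{Related work}
\paragraph{Differentially private hypothesis testing.}
The optimal private $\ell_1$ rates on finite domains are due to \citet{ASZ} and \citet{Zhang}. Our statistic $S$ below is a variant of the split statistic of \citet{DGKPP}, which was analyzed further by \citet{Zhang}, \citet{CS} and \citet{Kim}. Transportation inequalities were used for private testing lower bounds by \citet{Kim} and \citet{Hung}, and we borrow that idea.

\paragraph{Wasserstein testing and estimation.}
Multiresolution Wasserstein tests go back to \citet{Ba} and \citet{Deng}. \citet{TY} test with negative-order norms. \citet[Theorem~5]{LKP} obtained the rate $n^{-1/2}\log^{1/4}n$ at $(4,1)$ without privacy and for bounded densities. All the lower bounds that we use on the cube are theirs. For the empirical measure, \citet{FG} proved the bound $n^{-1/2}\log n$ when $d=2p$. For $p>1$ the logarithm is known to be unnecessary when the density is bounded above and below \citep[see][]{Divol}. We know of no earlier such result for arbitrary measures on the cube.

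\subsection{Notation}
Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $p$ and the error levels, and on $d$ and the tail parameters where these appear. We write $[u]_L=(u\wedge L)\vee(-L)$.

\subsection{Organization}
Section~\ref{sec:prelim} collects definitions and known results. Sections~\ref{sec:general}, \ref{sec:cube} and~\ref{sec:unbounded} treat compact spaces, the cube and $\mathbb R^d$, and Section~\ref{sec:disc} states what remains open. The appendix contains the deferred proofs.

\section{Preliminaries}\label{sec:prelim}
\subsection{Minimax separation radii}
Fix $p\ge1$ and $\alpha,\beta\in(0,1/3]$. A test is $\epsilon$-DP if replacing one observation changes the probability of each output by a factor of at most $e^\epsilon$. Its rejection probability then changes by at most $\epsilon$.

Let $\rho^\gof_{n,\epsilon}(\X)$ be the infimum of all $\rho$ such that, for every known $P_0$, some $\epsilon$-DP test based on $n$ draws from $P$ distinguishes $P=P_0$ from $W_p^p(P,P_0)\ge\rho$ with errors at most $\alpha$ and $\beta$. Define $\rho^\ts_{n,\epsilon}(\X)$ in the same way for $P=Q$ against $W_p^p(P,Q)\ge\rho$, with $n$ draws from each unknown distribution. The symbol $\bullet$ stands for either $\gof$ or $\ts$.

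A majority vote over $O(\log(1/\nu))$ disjoint batches preserves privacy and reduces errors from $4/9$ to $\nu$. We call this \emph{amplification}. We assume throughout that
\[
n\ge3,\qquad 1/n\le\epsilon\le1 .
\]
For smaller $\epsilon$ the radii have constant order. For larger $\epsilon$, and without privacy, our results hold with $\epsilon=1$ in the formulas. Indeed, any test becomes $1$-DP when its output is flipped with probability $1/3$, and it can then be amplified.

\begin{proposition}[\citealp{ASZ,Zhang}]\label{prop:l1}
Let $N\ge2$. An $\epsilon$-DP test of uniformity on $N$ points requires $\ell_1$ separation
\[
\tau\gtrsim1\wedge\Big(\frac{N^{1/4}}{\sqrt n}\vee\frac{N^{1/2}}{n\sqrt\epsilon}\vee\frac{N^{1/4}}{n^{3/4}\sqrt\epsilon}\vee\frac1{n\epsilon}\Big).
\]
For two-sample tests, $N^{1/2}/n^{3/4}$ may be added to the maximum.
\end{proposition}

\subsection{Covering numbers and entropy numbers}
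Let $\X$ be a compact metric space, and let $\cN(\delta)$ be the least number of closed sets of diameter at most $\delta$ that cover it.

\begin{proposition}[{\citealp[Propositions~1 and~3]{WB}; \citealp[Lemma~1]{LKP}}]\label{prop:wb}
If $\mathrm{diam}(\X)=1$, then for each $J$ there are nested Borel partitions $\cR^1,\dots,\cR^J$ with $|\cR^j|\le\cN(3^{-j-1})$ such that, for all $P$ and $Q$,
\[
W_p^p(P,Q)\le3^{-Jp}+\sum_{j=1}^J3^{-(j-1)p}\sum_{A\in\cR^j}|P(A)-Q(A)|.
\]
\end{proposition}
The cited construction is phrased with balls but uses only their diameters.

The \emph{entropy numbers} of $\X$ are $e_k=\inf\{\delta>0:\cN(\delta)\le2^k\}$ for $k\ge0$, so that $e_0=\mathrm{diam}(\X)$. They determine $\cN$ up to a factor two. For $m\ge1$, define
\[
\Gamma_{q,r}(m)=\Big\|\big(e_k^p\,(2^k/m)^q\big)_{0\le k\le\log_2m}\Big\|_{\ell_r}.
\]
Put $m^\gof=n^2\epsilon$ and $m^\ts=n^2\epsilon\wedge n^{3/2}$, and let
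\[
R^\bullet(r_1,r_2,r_3)=\Gamma_{1/4,r_1}(n^2)+\Gamma_{1/2,r_2}(m^\bullet)+\Gamma_{1/4,r_3}(n^3\epsilon^2)+\frac{e_0^p}{n\epsilon}.
\]
If $e_k>0$, then $\X$ contains more than $2^k$ points at mutual distance at least $e_k/4$. Applying Proposition~\ref{prop:l1} to these points gives the packing bound of \citet[Theorems~2 and~4]{LKP} in the form
\begin{equation}\label{eq:packing}
\rho^\bullet_{n,\epsilon}(\X)\gtrsim R^\bullet(\infty,\infty,\infty).
\end{equation}

\section{Minimax bounds on compact metric spaces}\label{sec:general}
\subsection{Upper bound}
We work with independent Poisson processes $X,X'$ of intensity $nP$ and $Y,Y'$ of intensity $nQ$. In goodness-of-fit testing, $Q=P_0$ and $Y,Y'$ are simulated. These processes can be formed from $Cn$ observations, outside a data-independent event of probability at most $1/100$ on which we accept. The factor $C$ affects only constants, because $\Gamma_{q,r}(m/C)\le C^q\Gamma_{q,r}(m)$ and the upper bounds are trivial when $n\epsilon\lesssim1$.

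\begin{definition}
A statistic $Z$ is \emph{stable at scale $t$} if the following hold. First, $\E Z\ge0$, with equality under the null. Second, adding a point to one of the processes changes $Z$ by $O(\epsilon t)$. Third, $\sqrt{\Var Z}\lesssim t+t^{1/4}(\E Z)^{3/4}$.
\end{definition}
Given such a $Z$, add Laplace noise of scale $O(t)$ and reject above a large multiple of $t$. This test is $\epsilon$-DP. By Chebyshev's inequality, it distinguishes the null from $\E Z\ge Ct$ with errors at most $1/4$. Hence, \emph{to bound the radius by $O(\rho)$, it suffices to find $Z$ stable at scale one such that $\E Z\lesssim1$ implies $W_p^p(P,Q)\lesssim\rho$.} By the inequalities of Minkowski and Jensen, stability at scale one is preserved under averages and under sums of two statistics.

Consider finitely many nested partitions $\cR_k$, finer for larger $k$. Cells of different partitions are regarded as different, and $B\preceq A$ means that $B$ is $A$ or a descendant of $A$. For a cell $A$, let
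\[
U_A=X(A)-Y(A),\qquad V_A=X'(A)-Y'(A).
\]
These variables have mean $\delta_A=n(P-Q)(A)$ and variance $\lambda_A=n(P+Q)(A)$. Given weights $c_k,a_A\ge0$ with $\sum_kc_k\lesssim1$ and clipping levels $L_A\ge1$, define
\[
S=\sum_kc_k\sum_{A\in\cR_k}\big(|U_A+V_A|-|U_A-V_A|\big),\qquad
T=\sum_Aa_A[U_A]_{L_A}[V_A]_{L_A}.
\]
Write $z_A=\E(|U_A+V_A|-|U_A-V_A|)$ and $m_A=\E[U_A]_{L_A}$, so that $\E T=\sum_A a_Am_A^2$. Also put
\[
s=\sup_x\sum_{A\ni x}a_AL_A,\qquad
H^2=\sum_{A,B}a_Aa_B\,\Cov\big([U_A]_{L_A},[U_B]_{L_B}\big)^2 .
\]
The next lemma, proved in Appendix~\ref{app:stat}, shows that $S$ detects large discrepancies and $T$ detects small ones.

\begin{lemma}\label{lem:stat}
\begin{enumerate}
\item[(i)] $S$ is stable at scale $\sqrt n+1/\epsilon$, and $T$ is stable at scale $\sup_{P,Q}H+s/\epsilon$. Moreover, $z_A\ge0$ and
$|\delta_A|\lesssim z_A+(1+\sqrt{\lambda_A}/L_A)|m_A|$.
\item[(ii)] Suppose that $Q=P_0$ and $L_A=1+\sqrt{nP_0(A)}$. Then $|\delta_A|\lesssim z_A+|m_A|$, and $T$ is stable at scale $\sigma+s/\epsilon$, where
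\[
\sigma^2=n^2\sum_{B\preceq A}a_Aa_BP_0(B)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:upper}
For every compact metric space and both testing problems,
\[
\rho^\bullet_{n,\epsilon}(\X)\lesssim R^\bullet(4/3,1,1).
\]
\end{theorem}
Each norm in $R^\bullet$ has $O(\log n)$ entries, so this bound exceeds \eqref{eq:packing} by a factor $O(\log n)$. The corresponding factor in \citet{LKP} is $\log^{3/2}n\log\log n$.

\begin{proof}
Normalize $e_0=1$, and let $K=\lfloor\log_2(m^\bullet\wedge n^3\epsilon^2)\rfloor$. Define $k_j$ by $2^{k_j}<\cN(3^{-j-1})\le2^{k_j+1}$, so that $e_{k_j}\ge3^{-j-1}$. Let $J\ge0$ be the least integer with $k_{J+1}>K$ or $3^{-J}\le1/n$. Then
\[
3^{-Jp}\lesssim e_K^p+1/n\lesssim R^\bullet(4/3,1,1),
\]
and we may assume $J\ge1$. Below, $k$ ranges over the set $\{k_1,\dots,k_J\}$. Let $\cR_k$ be the finest partition $\cR^j$ of Proposition~\ref{prop:wb} with $k_j=k$, and let $c_k=\sum_{j\le J:\,k_j=k}3^{-(j-1)p}$. Then $|\cR_k|\le2^{k+1}$, $c_k\lesssim e_k^p$, $\sum_k c_k\lesssim1$, and
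\begin{equation}\label{eq:tree}
W_p^p(P,Q)\le3^{-Jp}+\frac1n\sum_kc_k\sum_{A\in\cR_k}|\delta_A|.
\end{equation}
Put $u_k=n2^{-k}$, and let $w_k>0$ be weights to be chosen.

For goodness-of-fit testing, use Lemma~\ref{lem:stat}(ii) with $a_A=w_k/(nP_0(A)+u_k)$ for $A\in\cR_k$. For fixed $A\in\cR_i$, the descendants of $A$ in $\cR_k$ contribute at most $w_iw_k$ to $\sigma^2$. Thus
\[
\sigma^2\le\sum_{i\le k}2^{i+1}w_iw_k\lesssim\sum_k2^kw_k^2 .
\]

For two-sample testing, take $a_A=w_k/u_k$ and $L_A=L_k=1+\sqrt{u_k}$. The variables $[U_B]_{L_k}$, $B\in\cR_k$, are independent and have variance at most $L_k^2$. By Bessel's inequality, their squared covariances with $[U_A]_{L_A}$ sum to at most $L_k^2\lambda_A$. Hence
\[
H^2\lesssim\sum_{i\le k}\frac{w_iw_k}{u_iu_k}\,n(1+u_k)\lesssim\sum_k2^kw_k^2+\frac1n\Big(\sum_k2^kw_k\Big)^2 .
\]

In both cases $s\le\sum_kw_k(u_k^{-1}+u_k^{-1/2})$. So $T$ is stable at scale
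\[
\Big(\sum_k2^kw_k^2\Big)^{1/2}+\sum_kb_kw_k,\qquad\text{where}\quad
\frac{b_k}{n}=\frac{2^k}{m^\bullet}+\Big(\frac{2^k}{n^3\epsilon^2}\Big)^{1/2}.
\]
We have $\sum_{A\in\cR_k}1/a_A\lesssim n/w_k$ in the first case, and $\sum_{A\in\cR_k}(1+\lambda_A/L_k^2)/a_A\lesssim n/w_k$ in the second. Lemma~\ref{lem:stat} and the Cauchy--Schwarz inequality therefore give
\[
\sum_kc_k\sum_{A\in\cR_k}|\delta_A|\lesssim\E S+\Big(n\,\E T\sum_k c_k^2/w_k\Big)^{1/2}.
\]
Now set $G=\sum_kc_k^{4/3}2^{k/3}$, $D=\sum_kc_k\sqrt{b_k}$ and
\[
w_k=\frac{(c_k^22^{-k})^{1/3}}{\sqrt G}\wedge\frac{c_k}{D\sqrt{b_k}} .
\]
Then $\sum_kc_k^2/w_k\le G^{3/2}+D^2$, and $Z=S/(\sqrt n+1/\epsilon)+T$ is stable at scale one. If $\E Z\lesssim1$, then \eqref{eq:tree} yields
\[
W_p^p(P,Q)\lesssim3^{-Jp}+\frac1{n\epsilon}+\frac{1+G^{3/4}+D}{\sqrt n}\lesssim R^\bullet(4/3,1,1).\qedhere
\]
\end{proof}

\subsection{Lower bound}
\begin{theorem}\label{thm:lower}
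Every nonincreasing sequence $e_k\to0$ is the sequence of entropy numbers of a compact ultrametric space $\mathcal Y$ such that, for all $n$ and $\epsilon$ and both testing problems,
\[
\rho^\bullet_{n,\epsilon}(\mathcal Y)\gtrsim R^\bullet(4/3,1,4/3).
\]
\end{theorem}

\begin{proof}
Let $\mathcal Y=\{0,1\}^{\mathbb N}$, where two sequences are at distance $e_k$ if their longest common prefix has length $k$. Points at distance zero are identified. We may ignore this identification, since tests on the quotient lift to $\{0,1\}^{\mathbb N}$. The $2^k$ cylinders of length $k$ have diameter $e_k$, and there are $2^{k+1}$ sequences at mutual distance at least $e_k$. So the entropy numbers are as claimed.

For a signed measure $\Delta$, let $\|\Delta\|_{(k)}=\sum_A|\Delta(A)|$, summed over the cylinders of length $k+1$, and put
\[
\|\Delta\|_*=\sum_{k\ge0}(e_k^p-e_{k+1}^p)\|\Delta\|_{(k)} .
\]
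Under any coupling of $P$ and $Q$, the prefixes of length $k+1$ differ with probability at least $\|P-Q\|_{(k)}/2$. Hence $W_p^p(P,Q)\ge\|P-Q\|_*/2$. Since $\|\Delta\|_{(k)}$ is nondecreasing in $k$,
\begin{equation}\label{eq:abel}
\|\Delta\|_{(k)}\ge v_0+\dots+v_k\ \text{ for all }k\le K\quad\Longrightarrow\quad\|\Delta\|_*\ge\sum_{k\le K}e_k^pv_k .
\end{equation}
The same implication holds for expectations when $\Delta$ is random.

\paragraph{The terms $\Gamma_{1/4,4/3}$.}
Let $m\in\{n^2,n^3\epsilon^2\}$ and $K=\lfloor\log_2m\rfloor$, and let $c>0$ be small. By duality there is a nonnegative vector $\theta$ with $\|\theta\|_4=1$ such that $v_k=c\theta_k(2^k/m)^{1/4}$ satisfies $\sum_{k\le K}e_k^pv_k=c\,\Gamma_{1/4,4/3}(m)$. Put $\tau_k=v_0+\dots+v_k$. Then $\sum_{k\le K}\tau_k\lesssim c$, and Young's convolution inequality gives $\sum_{k\le K}2^{-k}\tau_k^4\lesssim c^4/m$.

Let $P_0$ be uniform. For a cylinder $A$, let $h_A$ equal $1$ and $-1$ on its two halves and $0$ elsewhere. For independent random signs $\xi_A$, let $P_\xi$ have $P_0$-density
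\[
1+\sum_{k\le K}\tau_k\sum_{A\text{ of length }k}\xi_Ah_A .
\]
Integrating the inner sum against $P_\xi-P_0$ shows that $\|P_\xi-P_0\|_{(k)}\ge\tau_k$. By \eqref{eq:abel}, $W_p^p(P_\xi,P_0)\ge\frac c2\Gamma_{1/4,4/3}(m)$.

For $\overline P=\E P_\xi^{\otimes n}$, the second-moment computation of \citet{Ingster} gives
\[
1+\chi^2(\overline P\,\|\,P_0^{\otimes n})=\E\Big(1+\sum_{k,A}2^{-k}\tau_k^2\xi_A\xi_A'\Big)^n\le\exp\Big(\frac{n^2}2\sum_k2^{-k}\tau_k^4\Big),
\]
where $\xi'$ is an independent copy of $\xi$. Thus $\mathrm{KL}(\overline P\,\|\,P_0^{\otimes n})\lesssim c^4n^2/m$. If $m=n^2$, Pinsker's inequality rules out every test. If $m=n^3\epsilon^2$, the inequality of \citet{Marton} couples $\overline P$ with the product measure $P_0^{\otimes n}$ at expected Hamming distance at most $\sqrt{n\,\mathrm{KL}/2}\lesssim c^2/\epsilon$. The two rejection probabilities of an $\epsilon$-DP test then differ by $O(c^2)$, which is less than $1/3$ for small $c$.

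\paragraph{The term $\Gamma_{1/2,1}$.}
Let $N=\lceil m^\bullet\rceil$ and $K=\lfloor\log_2m^\bullet\rfloor$. Draw $y_1,\dots,y_N$ independently and uniformly from the sequences that vanish after coordinate $K+1$. Map two distributions on $\{1,\dots,N\}$ into $\mathcal Y$ by $i\mapsto y_i$. If their difference is $x\in\mathbb R^N$, their images differ by $\Delta=\sum_ix_i\delta_{y_i}$.

Let $A$ be a cylinder of length $k+1\le K+1$. Put $\pi=2^{-k-1}$ and $N_A=\#\{i:y_i\in A\}$. Then $\Delta(A)=\sum_ix_i(\mathbf 1_A(y_i)-\pi)$. The Marcinkiewicz--Zygmund, Cauchy--Schwarz and Jensen inequalities give, in turn,
\[
\E|\Delta(A)|\gtrsim\E\Big(\sum_{i:y_i\in A}x_i^2\Big)^{1/2}\ge\E\sum_{i:y_i\in A}\frac{|x_i|}{\sqrt{N_A}}\ge\frac{\pi\|x\|_1}{\sqrt{1+N\pi}} .
\]
So $\E\|\Delta\|_{(k)}\gtrsim\|x\|_1\sqrt{2^k/N}$, and \eqref{eq:abel} gives $\E\|\Delta\|_*\gtrsim\|x\|_1\Gamma_{1/2,1}(m^\bullet)$.

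By Khintchine's inequality, $\E\|\Delta\|_*\ge e_0^p\,\E\|\Delta\|_{(0)}\gtrsim e_0^p\|x\|_2$. By the Efron--Stein inequality, $\Var\|\Delta\|_*\lesssim e_0^{2p}\|x\|_2^2$. The Paley--Zygmund inequality now shows that $\|\Delta\|_*\gtrsim\|x\|_1\Gamma_{1/2,1}(m^\bullet)$ with probability bounded away from zero.

Take a private test on $\mathcal Y$ with separation $\rho$ and amplify it. Run it a constant number of times, with fresh data and fresh $y_i$, and reject if any run rejects. This is an $\epsilon$-DP test on $N$ points that uses $O(n)$ observations and has $\ell_1$ separation $O(\rho/\Gamma_{1/2,1}(m^\bullet))$. Since $N\ge m^\bullet$, Proposition~\ref{prop:l1} forces $\rho\gtrsim\Gamma_{1/2,1}(m^\bullet)$.

The remaining term $e_0^p/(n\epsilon)$ is part of \eqref{eq:packing}.
\end{proof}

\begin{corollary}\label{cor:sharp}
The space $\mathcal Y$ attains the bound of Theorem~\ref{thm:upper} within a factor $O(\log^{1/4}n)$. It attains the bound within a constant factor if $n\epsilon^2\ge\log n$, or if $e_k\asymp2^{-k/d}$ for some $d>0$. In the latter case, with $d=4p$,
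\[
\rho^\gof_{n,\epsilon}(\mathcal Y)\asymp n^{-1/2}\log^{3/4}n\vee(n\sqrt\epsilon)^{-1/2}\vee(n\epsilon)^{-1}.
\]
\end{corollary}
\begin{proof}
The two theorems differ only in the third term, and H\"older's inequality gives the first claim. Suppose that $n\epsilon^2\ge\log n$. The entries of $\Gamma_{1/4,1}(n^3\epsilon^2)$ with $2^k\le n^2$ sum to $O(\Gamma_{1/4,4/3}(n^2))$, again by H\"older's inequality. The others sum to $O(e^p_{\lfloor2\log_2n\rfloor})$, which obeys the same bound.

If $e_k\asymp2^{-k/d}$, then $\Gamma_{q,r}(m)\asymp m^{-(q\wedge p/d)}$ for $qd\ne p$, and $\Gamma_{q,r}(m)\asymp m^{-q}\log^{1/r}m$ for $qd=p$. So only $d=4p$ needs attention. There the third term is $O(n^{-3/4}\epsilon^{-1/2}\log n)$. As in \citet{LKP}, it is absorbed by means of
\begin{equation}\label{eq:geo}
n^{-2/3}\epsilon^{-1/2}\le(n\sqrt\epsilon)^{-1/2}\vee(n\epsilon)^{-1},
\end{equation}
whose left side is a weighted geometric mean of the two terms on the right.
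\end{proof}

The factor $\log n$ between Theorem~\ref{thm:upper} and \eqref{eq:packing} cannot be reduced in general. For $\epsilon=n^{-1/2}$ and $e_k^p=1\wedge(n2^{-k})^{1/2}$, the packing bound has order $n^{-1/4}$, whereas Theorem~\ref{thm:lower} gives $n^{-1/4}\log n$.

\section{$W_p$-testing on $([0,1]^d,\ell_1)$}\label{sec:cube}
\subsection{Exact minimax separation rates}
Let $\ell_n=\log^{1/4}n$ if $(d,p)=(4,1)$, and let $\ell_n=1$ otherwise. Define
\begin{gather*}
r^{\mathrm{priv}}_{n,\epsilon}=(n\sqrt\epsilon)^{-(1\wedge\frac{2p}d)}\vee(n^{3/4}\sqrt\epsilon)^{-(1\wedge\frac{4p}d)}\vee(n\epsilon)^{-1},\\
r^\gof_{n,\epsilon}=\ell_n\,n^{-(\frac12\wedge\frac{2p}d)}\vee r^{\mathrm{priv}}_{n,\epsilon},\qquad
r^\ts_{n,\epsilon}=n^{-(\frac12\wedge\frac{3p}{2d})}\vee r^{\mathrm{priv}}_{n,\epsilon}.
\end{gather*}

\begin{theorem}\label{thm:cube}
For all $d\ge1$ and $p\ge1$, we have $\rho^\bullet_{n,\epsilon}([0,1]^d)\asymp r^\bullet_{n,\epsilon}$.
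\end{theorem}
The new part is the goodness-of-fit upper bound for $d=4p$. All other parts are Corollaries~1 and~2 of \citet{LKP}. Since norms on $\mathbb R^d$ are equivalent, we use the supremum norm $|\cdot|$ in the rest of this section. We write $\Delta=P-P_0$.

\subsection{A test for the critical dimension}
Consider the dyadic subcubes of a unit cube that carries $P$ and $P_0$, with boundaries assigned so that the generations are nested partitions. A cube $A$ has side $\ell_A$, volume $|A|$ and parent $\hat A$, and $\langle g\rangle_A$ is the Lebesgue average of $g$ over $A$. In place of a bound on the density, we use the maximal function
\[
M_A=\max_{E\supseteq A}P_0(E)/|E|\ge1 .
\]
For $B\subseteq A$ it satisfies $M_A\le M_B\le M_A|A|/|B|$.

Nonnegative weights $\omega_A$ are \emph{$\Lambda$-Carleson} if $\sum_{A\subseteq E}\omega_A|A|\le\Lambda|E|$ for every dyadic $E$. Such weights satisfy the classical embedding inequality
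\begin{equation}\label{eq:carleson}
\sum_A\omega_A|A|M_A^u\le\frac\Lambda{1-u},\qquad0<u<1 .
\end{equation}
Indeed, the cubes with $M_A>t$ lie in the maximal cubes with $P_0(E)>t|E|$, whose total volume is at most $1\wedge t^{-1}$. Integrating against $ut^{u-1}dt$ gives \eqref{eq:carleson}.

For coefficients $\kappa_A$ that vanish wherever $\omega_A$ does, put
\[
\mathcal E(\kappa)=\sum_{A:\,\omega_A>0}|A|M_A^{3/4}\kappa_A^2/\omega_A .
\]

\begin{proposition}\label{prop:test}
Let $d=4p$, $\Lambda\ge1$ and $1>\rho\ge\Lambda^{1/4}n^{-1/2}\vee(n\sqrt\epsilon)^{-1/2}\vee(n\epsilon)^{-1}$. Let $\omega_A\lesssim1$ be $O(\Lambda)$-Carleson weights supported on generations $1,\dots,J$, where $2^{-Jp}\asymp\rho$. There is a statistic $Z$, stable at scale one, such that for every $P$ and all coefficients $0\le\kappa_A\lesssim1$ as above,
\[
\sum_A\kappa_A\ell_A^p|\Delta(A)|\lesssim\rho\Big(\E Z+\sqrt{\mathcal E(\kappa)\,\E Z}\Big).
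\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:stat}(ii) to generations $1,\dots,J$, with $c_j=2^{-jp}$ and $a_A=\omega_AM_A^{-3/4}|A|^{-1/2}$. For $A\supseteq B$ we have $M_A^{-3/4}\le M_A^{-1/3}\le M_B^{-1/3}(|A|/|B|)^{1/3}$. Summing a geometric series gives $\sum_{A\supseteq B}a_A\lesssim M_B^{-1/3}|B|^{-1/2}$. Since $P_0(B)\le M_B|B|$, inequality \eqref{eq:carleson} yields
\[
\sigma^2\lesssim n^2\sum_B\omega_B|B|M_B^{11/12}\lesssim n^2\Lambda .
\]
Also $a_AL_A\lesssim|A|^{-1/2}+\sqrt n$, so $s\lesssim\rho^{-2}+J\sqrt n$, where $J\lesssim\log n$. The hypothesis on $\rho$ and \eqref{eq:geo} give $\sigma+s/\epsilon\lesssim(n\rho)^2$ and $\sqrt n+1/\epsilon\lesssim n\rho$. Thus $Z=S/(n\rho)+T/(n\rho)^2$ is stable at scale one. Finally,
\[
\sum_A\kappa_A\ell_A^p|\delta_A|\lesssim\E S+\Big(\E T\sum_A\kappa_A^2\ell_A^{2p}/a_A\Big)^{1/2},
\]
and the last sum equals $\mathcal E(\kappa)$ because $\ell_A^{2p}=|A|^{1/2}$.
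\end{proof}

\subsection{The logarithmic factor for $p=1$}
We use two standard devices of harmonic analysis: randomly shifted dyadic grids, and the Carleson estimate for second differences of a Lipschitz function \citep[cf.][]{Dor}.

\begin{proof}[Proof of Theorem~\ref{thm:cube} for $(d,p)=(4,1)$]
Let $\rho=r^\gof_{n,\epsilon}$, which we may assume is less than one, and choose $J\ge1$ with $2^{-J}\asymp\rho$. Rescale the data to $[0,1/2]^4$. For $y\in[0,1/2]^4$, apply Proposition~\ref{prop:test} in the cube $[0,1]^4-y$, with $\omega_A=1$ on generations $1,\dots,J$ and $\Lambda=\log n$. Let $Z$ be the average of the resulting statistics over uniform $y$. It is stable at scale one.

Let $\Theta_j(x)=2^{4j}\prod_i(1-2^j|x_i|)_+$. Fix $x\in[0,1/2]^4$ and $j\ge1$, and let $A$ be the cube of generation $j$ that contains $x$. Then $\E_y\langle g\rangle_A=(\Theta_j*g)(x)$ for continuous $g$.

Let $f$ be $1$-Lipschitz on $\mathbb R^4$ with $f(0)=0$. Put $g_1=\Theta_2*f$, and $g_j=(\Theta_{j+1}-\Theta_{j-1})*f$ for $j\ge2$. The sum $\sum_{j=1}^J\Theta_j*g_j$ telescopes to $\Theta_J*\Theta_{J+1}*f$, which is uniformly within $O(2^{-J})$ of $f$. Hence
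\begin{equation}\label{eq:shift}
\int f\,d\Delta\le O(\rho)+\E_y\sum_A\kappa_A\ell_A|\Delta(A)|,
\end{equation}
where $\kappa_A=2^j|\langle g_j\rangle_A|\lesssim1$ for $A$ in generation $j\in\{1,\dots,J\}$.

We claim that the weights $\kappa_A^2$ are $O(1)$-Carleson. Generation one is harmless. Let $E$ belong to generation $i$. For $j\ge i\vee2$, the values of $g_j$ on $E$ depend only on the restriction of $f$ to the concentric cube $5E$, modulo constants. After subtracting a constant and multiplying by a cutoff, we may replace $f$ by a function $\tilde f$ with $\|\nabla\tilde f\|_2^2\lesssim|E|$. The kernels are even, so $|\widehat\Theta_{j+1}(\xi)-\widehat\Theta_{j-1}(\xi)|\lesssim1\wedge4^{-j}|\xi|^2$. By Plancherel's theorem,
\[
\sum_{j\ge i\vee2}4^j\int_Eg_j^2\lesssim\int|\widehat{\tilde f}(\xi)|^2\sum_j4^j\big(1\wedge4^{-j}|\xi|^2\big)^2d\xi\lesssim\|\nabla\tilde f\|_2^2\lesssim|E| .
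\]
Since $\kappa_A^2|A|\le4^j\int_Ag_j^2$, the claim follows.

By \eqref{eq:carleson}, $\mathcal E(\kappa)\lesssim1$ for every shift. Now \eqref{eq:shift}, Proposition~\ref{prop:test}, Jensen's inequality and Kantorovich--Rubinstein duality give $W_1(P,P_0)\lesssim\rho(1+\E Z)$, as required.
\end{proof}

\subsection{Absence of a logarithmic factor for $p>1$}
When $p>1$, a long move can be replaced by a cheaper chain of short moves wherever there is mass to relay it. The next inequality makes this quantitative. Its Carleson constant does not depend on the number of generations.

\begin{proposition}\label{prop:transport}
Let $p>1$, $d\ge1$ and $0<\rho<1$, and let $P_0$ be any distribution on $[0,1]^d$. There are $O(1)$-Carleson weights $\omega_A\lesssim1$, supported on generations $1,\dots,J$ with $2^{-Jp}\asymp\rho$, that have the following property. For every $P$ with $W\coloneqq W_p^p(P,P_0)\ge\rho$, there are coefficients $0\le\kappa_A\le1$, vanishing wherever $\omega_A$ does, such that
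\[
W\lesssim\rho+\sum_A\kappa_A\ell_A^p|\Delta(A)|,\qquad\mathcal E(\kappa)\lesssim(W/\rho)^{1/5}.
\]
\end{proposition}

We first construct a potential whose slope is controlled by the local length of the optimal moves. Chaining optimal pairs is the usual cyclical monotonicity argument; see \citet{BJR} for a related use.

\begin{lemma}\label{lem:potential}
In the setting of Proposition~\ref{prop:transport}, let $h=\rho^{1/p}$. There are a $1$-Lipschitz function $r:[0,1]^d\to[h,1]$ and a function $f$ such that
\[
\int r^p\,d(P+P_0)\le4W,\qquad W\le\int f\,d\Delta,\qquad|f(z)-f(z')|\le C_p|z-z'|\max_{[z,z']}r^{p-1}.
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be the support of an optimal coupling. By Kantorovich duality there are continuous functions $\varphi,\psi$ on the cube with $\varphi(x)-\psi(y)\le|x-y|^p$ everywhere and with equality on $\Omega$. In particular, $W=\int\varphi\,dP-\int\psi\,dP_0$. Define
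\[
r(z)=h\vee\min_{(x,y)\in\Omega}\big(|z-x|\vee|z-y|\big).
\]
This function is $1$-Lipschitz. For $(x,y)\in\Omega$, both $r(x)$ and $r(y)$ are at most $h\vee|x-y|$, which gives the first inequality.

Let $D(x,y)$ be the infimum of $\int r^{p-1}ds$ over polygonal paths from $x$ to $y$ in the cube. We claim that
\begin{equation}\label{eq:chain}
\varphi(x)-\psi(y)\le C_pD(x,y).
\end{equation}
Cut such a path at $x=z_0,z_1,\dots,z_k=y$ so that the arc starting at $z_i$ has length $r_i/2$, where $r_i=r(z_i)$. The last arc may be shorter. On the arc starting at $z_i$ we have $r_i/2\le r\le3r_i/2$.

If $k=1$, then $\varphi(x)-\psi(y)\le|x-y|^p\le\int r^{p-1}ds$. Otherwise, for $0<i<k$ choose $(x_i,y_i)\in\Omega$ with both points within $r_i$ of $z_i$. Put $x_0=x$ and $y_k=y$. Since $\varphi(x_i)\ge\psi(y_i)$ for $0<i<k$,
\[
\varphi(x)-\psi(y)\le\sum_{i<k}\big(\varphi(x_i)-\psi(y_{i+1})\big)\le\sum_{i<k}|x_i-y_{i+1}|^p\le\sum_{i<k}(3r_i)^p .
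\]
Each complete arc contributes at least $(r_i/2)^p$ to $\int r^{p-1}ds$, and $r_{k-1}\le3r_{k-2}/2$. This proves \eqref{eq:chain}.

Set $f(z)=\inf_y\{\psi(y)+C_pD(z,y)\}$. Then $\varphi\le f\le\psi$ and $|f(z)-f(z')|\le C_pD(z,z')$, which give the other two inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
Let $\eta\in(0,1)$ be a small constant depending only on $p$, and let $J$ be the least integer with $2^{-J}\le\eta h$.

\paragraph{Step 1: the weights.}
Put $t_B=\ell_B^pP_0(B)/(\rho|B|)$, and call $B$ \emph{light} if $t_B\le1$. Let $\mathcal T$ consist of the cubes of generations $1,\dots,J$ that have no light strict ancestor. For $A$ other than the root, define
\[
\gamma(A,B)=\frac{|B|}{|\hat A|}\Big(\frac{\ell_B}{\ell_A}\Big)^{p-1}\mathbf 1\{B\subsetneq\hat A\},\qquad
\omega_A=\sum_{B\in\mathcal T}\gamma(A,B)(1+t_B)^{-1/5}.
\]
These weights do not depend on $P$, and they vanish beyond generation $J$. Because $p>1$, summing generation by generation gives
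\begin{equation}\label{eq:schur}
\sum_B\gamma(A,B)\lesssim1,\qquad\sum_A|A|\gamma(A,B)\lesssim|B| .
\end{equation}
In particular, $\omega_A\lesssim1$.

The light cubes of $\mathcal T$ are disjoint, so their indicator is $1$-Carleson. For $k\ge0$, let $\mathcal F_k=\{B:2^k<t_B\le2^{k+1}\}$. The descendants $B$ lying $i$ generations below a cube $E$ satisfy $\sum|B|t_B=2^{-ip}|E|t_E$. If $E\in\mathcal F_k$, those that belong to $\mathcal F_k$ therefore have total volume at most $2^{1-ip}|E|$. Applying this to the maximal members of $\mathcal F_k$ inside a given cube shows that the indicator of $\mathcal F_k$ is $4$-Carleson. Summing over $k$, the weights $(1+t_B)^{-1/5}\mathbf 1_{\mathcal T}(B)$ are $O(1)$-Carleson. By \eqref{eq:schur},
\[
\sum_{A\subseteq E}\omega_A|A|\lesssim\sum_{B\in\mathcal T,\,B\subseteq\hat E}(1+t_B)^{-1/5}|B|\lesssim|E|,
\]
where $\hat E=E$ for the root.

\paragraph{Step 2: a partition.}
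Take $r$ and $f$ from Lemma~\ref{lem:potential}. Call $B$ \emph{small} if $\ell_B\le\eta\inf_Br$. Let $\mathcal W$ be the family of maximal cubes that are light or small. The root is neither light nor small, and every cube of generation $J$ is small. So $\mathcal W$ is a partition contained in $\mathcal T$. The parent of $B\in\mathcal W$ is not small, and hence
\begin{equation}\label{eq:whitney}
\sup_Br\le(2/\eta+2)\ell_B,\qquad B\in\mathcal W .
\end{equation}
A small cube satisfies $\rho|B|t_B\le\int_Br^pdP_0$. Therefore
\begin{equation}\label{eq:mass}
\sum_{B\in\mathcal W}|B|(1+t_B)\le2+4W/\rho\lesssim W/\rho .
\end{equation}

\paragraph{Step 3: the bound on $W$.}
Telescoping along the dyadic tree gives
\[
W\le\int f\,d\Delta=\sum_A\big(\langle f\rangle_A-\langle f\rangle_{\hat A}\big)\Delta(A)+\sum_{B\in\mathcal W}\int_B\big(f-\langle f\rangle_B\big)d\Delta ,
\]
where $A$ ranges over the non-root cubes that contain a member of $\mathcal W$. For these cubes put $\kappa_A=\sum_{B\in\mathcal W}\gamma(A,B)\le1$, and for all others put $\kappa_A=0$. The parent of such an $A$ is partitioned by strictly smaller members of $\mathcal W$. The Poincar\'e inequality and \eqref{eq:whitney} thus give
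\[
|\langle f\rangle_A-\langle f\rangle_{\hat A}|\lesssim\ell_A\langle r^{p-1}\rangle_{\hat A}\lesssim\kappa_A\ell_A^p .
\]
On a small cube, $f$ oscillates by at most $2^{p-1}C_p\eta\inf_Br^p$. The small cubes of $\mathcal W$ therefore contribute at most $2^{p+1}C_p\eta W$ to the second sum. We fix $\eta$ so that this is at most $W/2$.

On a light cube $B\in\mathcal W$, the oscillation is $O(\ell_B^p)$ by \eqref{eq:whitney}. Its contribution is at most a constant multiple of
\[
\ell_B^p(P+P_0)(B)\le2\rho|B|+\ell_B^p|\Delta(B)| .
\]
Since $\kappa_B\ge\gamma(B,B)=2^{-d}$, the bound on $W$ follows.

\paragraph{Step 4: the bound on $\mathcal E(\kappa)$.}
As $\mathcal W\subseteq\mathcal T$, the Cauchy--Schwarz inequality gives
\[
\kappa_A^2\le\omega_A\sum_{B\in\mathcal W}\gamma(A,B)(1+t_B)^{1/5}.
\]
If $\gamma(A,B)>0$, then $M_A\le2^dM_{\hat A}\le2^dM_B$. By \eqref{eq:schur} and H\"older's inequality,
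\[
\mathcal E(\kappa)\lesssim\sum_{B\in\mathcal W}|B|(1+t_B)^{1/5}M_B^{3/4}
\le\Big(\sum_{B\in\mathcal W}|B|(1+t_B)\Big)^{1/5}\Big(\sum_{B\in\mathcal W}|B|M_B^{15/16}\Big)^{4/5}.
\]
Bound the first factor by \eqref{eq:mass}, and the second by \eqref{eq:carleson} applied to the indicator of $\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube} for $d=4p>4$]
Let $\rho=r^\gof_{n,\epsilon}$, again assumed to be less than one. Apply Proposition~\ref{prop:test} with $\Lambda=1$ to the weights of Proposition~\ref{prop:transport}. If $W\ge\rho$ and $\E Z\lesssim1$, the two propositions give $W/\rho\lesssim1+(W/\rho)^{1/10}$. Hence $W\lesssim\rho$.
\end{proof}

The same inequality applies in the critical dimension for estimation.

\begin{corollary}\label{cor:emp}
Let $d=2p>2$, and let $P_n$ be the empirical measure of $n$ draws from any distribution $P_0$ on $[0,1]^d$. Then $\E W_p^p(P_n,P_0)\lesssim n^{-1/2}$.
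\end{corollary}
\begin{proof}
Use Proposition~\ref{prop:transport} with $\rho=n^{-1/2}$ and $P=P_n$. Let $\zeta^2=n\sum_A\omega_AM_A^{-3/4}\Delta(A)^2$. By \eqref{eq:carleson}, $\E\zeta^2\le\sum_A\omega_A|A|M_A^{1/4}\lesssim1$. Here $\ell_A^{2p}=|A|$, so the Cauchy--Schwarz inequality gives $W/\rho\lesssim1+(W/\rho)^{1/10}\zeta$. Thus $W/\rho\lesssim1+\zeta^{10/9}$, which has bounded expectation.
\end{proof}

\section{$W_p$-testing on unbounded domains}\label{sec:unbounded}
Fix $c_1\ge1$ and $c_2>0$. Let $\rho^\bullet_{n,\epsilon}(\mathbb R^d)$ be the minimax radius on $(\mathbb R^d,\ell_1)$ when all distributions satisfy $P(\|x\|_1>t)\le c_1e^{-c_2t}$ for $t\ge0$. \citet[Theorem~6]{LKP} bounded it by $\log^pn$ times the radius of the cube. The next theorem, proved in Appendix~\ref{app:unbounded}, shows that exactly one term of the rate acquires a logarithm.

\begin{theorem}\label{thm:unbounded}
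For all $d\ge1$ and $p\ge1$ and both testing problems,
\[
\rho^\bullet_{n,\epsilon}(\mathbb R^d)\asymp r^\bullet_{n,\epsilon}\vee\frac{\log^p(en\epsilon)}{n\epsilon}.
\]
\end{theorem}
In particular, without privacy, exponential tails cost only a constant factor.

\section{Discussion}\label{sec:disc}
The radii on the cube and under exponential tails are now known up to constants for all $d$, $p$, $n$ and $\epsilon$. Two questions remain for general spaces. First, Theorems~\ref{thm:upper} and~\ref{thm:lower} use the $\ell_1$ and $\ell_{4/3}$ norms in their third terms, and we have not determined which is correct. The difference is at most $\log^{1/4}n$, and it matters only when $n\epsilon^2<\log n$ and the covering numbers do not follow a power law. Second, Corollary~\ref{cor:sharp} and Theorem~\ref{thm:cube} show that the radius of an individual space depends on more than its covering numbers. It would be interesting to find a geometric invariant that determines it.

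\appendix
\section{Deferred proofs}
\subsection{Proof of Lemma~\ref{lem:stat}}\label{app:stat}
\paragraph{Expectations.}
We drop the index $A$ and put $D=1+\sqrt\lambda+|\delta|$. Let $g(t)=\PP(U>t)-\PP(U<-t)$. Since $|u+v|-|u-v|=2\,\mathrm{sgn}(uv)(|u|\wedge|v|)$,
\[
z=2\int_0^\infty g(t)^2dt,\qquad m=\int_0^Lg(t)\,dt .
\]
Both vanish if $\delta=0$. By symmetry, assume that $\delta>0$. For integers $j\ge1$,
\[
\PP(U=-j)=\Big(\frac{\lambda-\delta}{\lambda+\delta}\Big)^j\PP(U=j)\le e^{-2j\delta/\lambda}\PP(U=j).
\]
So $g\ge0$, and $g(t)\ge\PP(U\ge u)(1-e^{-2u\delta/\lambda})$ whenever $0\le t<u$.

If $\lambda\le1$, take $u=1$ and use $\PP(U\ge1)\gtrsim\lambda$. If $\lambda>1$, then $U-\delta$ is centered, with variance $\lambda$ and fourth moment at most $4\lambda^2$. Hence $\E(U-\delta)_+\gtrsim\sqrt\lambda$, and the Paley--Zygmund inequality gives $\PP(U\ge u)\gtrsim1$ for $u=\delta+c\sqrt\lambda$. In both cases $u\asymp D$ and $g\gtrsim\delta/D$ on $[0,u)$. Therefore
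\begin{equation}\label{eq:means}
z\gtrsim\delta^2/D,\qquad|m|\gtrsim|\delta|\,(1\wedge L/D).
\end{equation}
The inequality in (i) follows from the first bound when $|\delta|>1+\sqrt\lambda$, and from the second otherwise.

In (ii) we have $\lambda\le2nP_0(A)+|\delta|$, so $D\lesssim L+|\delta|$. Then \eqref{eq:means} gives $|m|\gtrsim|\delta|\wedge L$, and it gives $z\gtrsim|\delta|$ when $|\delta|>L$. Thus $|\delta|\lesssim z+|m|$.

\paragraph{Stability in (i).}
Each summand of $S$ is $2$-Lipschitz in $U_A$ and in $V_A$, so its variance is at most $8\lambda_A$. The summands within one partition are independent. Hence $\sqrt{\Var S}\lesssim\sqrt n\sum_kc_k$. One point changes $S$ by at most $2\sum_kc_k$.

One point changes $T$ by at most $s$. Also, $T$ is the inner product of two independent copies of the vector $(\sqrt{a_A}[U_A]_{L_A})_A$. If this vector has mean $\mu$ and covariance matrix $\Sigma$, then
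\begin{equation}\label{eq:var}
\Var T=\|\Sigma\|_F^2+2\mu^\top\Sigma\mu\le H^2+2H\,\E T .
\end{equation}
This proves (i).

\paragraph{Stability in (ii).}
Disjoint cells are independent, so let $B\preceq A$. The conditional expectation of $[U_A]_{L_A}$ given $U_B$ is a $1$-Lipschitz function of $U_B$, and so has variance at most $\lambda_B$. We also have $\Var[U_B]_{L_B}\le\lambda_B$. If $|\delta_B|\ge2L_B$, then $[U_B]_{L_B}$ is constant outside an event of probability at most $4\lambda_B/\delta_B^2$, and its variance is at most $16L_B^2\lambda_B/\delta_B^2$. By the Cauchy--Schwarz inequality,
\[
\big|\Cov([U_A]_{L_A},[U_B]_{L_B})\big|\le\lambda_B\Big(1\wedge\frac{4L_B}{|\delta_B|}\Big)\lesssim nP_0(B)+(|\delta_B|\wedge L_B)\lesssim nP_0(B)+|m_B| .
\]
Since $\sum_{A:B\preceq A}a_A\le s$, it follows that $H^2\lesssim\sigma^2+s\,\E T$. With $t=\sigma+s/\epsilon$, inequality \eqref{eq:var} now gives $\sqrt{\Var T}\lesssim t+t^{1/4}(\E T)^{3/4}$.\qed

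\subsection{Proof of Theorem~\ref{thm:unbounded}}\label{app:unbounded}
\paragraph{Upper bound.}
As in \citet{FG}, we divide $\mathbb R^d$ into shells $G_0=\{\|x\|_1\le1\}$ and $G_k=\{2^{k-1}<\|x\|_1\le2^k\}$. Choose $K$ with $2^K\asymp\log(en\epsilon)$ such that $\int_{\|x\|_1>2^K}\|x\|_1^p\,dP\lesssim1/(n\epsilon)$ throughout the class. Choose integers $g_k\ge1$ with $g_k\asymp\exp(c_22^{k-1})$ such that $g_kP(G_k)\le1$ throughout the class.

For each $k\le K$, split the sample into blocks of size $g_k$. Replace a block by $2^{-k}x$, where $x$ is its first point in $G_k$, or by $\partial=(2,0,\dots,0)$ if it has no such point. This gives independent draws from a distribution $P^{(k)}$ on $[-2,2]^d$. Away from $\partial$, the measure $P^{(k)}$ is the rescaled restriction of $P$ to $G_k$, multiplied by $F(P(G_k))$. Here $F(a)=\sum_{i=0}^{g_k-1}(1-a)^i$ is nonincreasing, and $F\ge g_k/2$ on $[0,1/g_k]$. Write $D_k=W_p^p(P^{(k)},Q^{(k)})$. We claim that
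\begin{equation}\label{eq:shell}
W_p^p(P,Q)\lesssim\frac1{n\epsilon}+\sum_{k\le K}\frac{2^{kp}D_k}{g_k}.
\end{equation}
By symmetry, suppose that $a=P(G_k)\le b=Q(G_k)$. The point $\partial$ is at distance at least one from the rescaled shell, so
\[
D_k\ge(1-a)^{g_k}-(1-b)^{g_k}\ge g_k(b-a)/e .
\]
Restrict an optimal coupling of $P^{(k)}$ and $Q^{(k)}$ to the pairs that avoid $\partial$, undo the rescaling, and divide by $F(a)$. The result is a partial coupling of the restrictions of $P$ and $Q$ to $G_k$. Its cost is at most $2^{kp+1}D_k/g_k$, and its mass is at least $a-2D_k/g_k$. So it leaves mass $O(D_k/g_k)$ unmatched in $G_k$ under each distribution. Couple all the unmatched mass, including the tails, arbitrarily. Since $\|x-y\|_1^p\lesssim\|x\|_1^p+\|y\|_1^p$, this proves \eqref{eq:shell}.

Let $j_k=k\wedge(K-k)$. For each $k$, test $P^{(k)}=Q^{(k)}$ with the $(\epsilon/2)$-DP test of Theorem~\ref{thm:cube}, amplified to errors $(\alpha\wedge\beta)2^{-j_k-2}$. Reject if any of these tests rejects. The Type~I errors sum to at most $\alpha$. Replacing one observation affects at most two shells, and one block for each, so the procedure is $\epsilon$-DP.

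Each batch for shell $k$ contains $\lfloor n/x_k\rfloor$ blocks, where $1\le x_k\asymp g_k(1+j_k)$. Every term of $r^\bullet_{n,\epsilon}$ either decays with a power of $n$ smaller than one or is at most $1/(n\epsilon)$. So for some $\theta=\theta(d,p)<1$, the $k$th test detects
\[
D_k\ge C\Big(x_k^\theta\,r^\bullet_{n,\epsilon}+\frac{x_k}{n\epsilon}\Big).
\]
If $\lfloor n/x_k\rfloor\epsilon<6$, this condition is vacuous for large $C$, and we omit the shell. If the condition fails for every $k$, then \eqref{eq:shell} gives
\[
W_p^p(P,Q)\lesssim\sum_{k\le K}2^{kp}(1+j_k)\Big(g_k^{\theta-1}r^\bullet_{n,\epsilon}+\frac1{n\epsilon}\Big)\lesssim r^\bullet_{n,\epsilon}+\frac{2^{Kp}}{n\epsilon}.
\]

\paragraph{Lower bound.}
Fix a cube inside the ball $\{\|x\|_1\le c_2^{-1}\log2\}$ whose distance from the origin is at least its diameter. If $P$ is supported on this cube, then $(\delta_0+P)/2$ satisfies the tail condition, and it can be simulated from $P$ one observation at a time. This map decreases $W_p^p$ by at most a factor two, because mass moved to and from the origin can be matched directly at no greater cost. Theorem~\ref{thm:cube} thus gives the lower bound $r^\bullet_{n,\epsilon}$.

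Finally, let $\nu=1/(4n\epsilon)$ and choose $x$ with $\|x\|_1=c_2^{-1}\log(1/\nu)$. Both $\delta_0$ and $(1-\nu)\delta_0+\nu\delta_x$ satisfy the tail condition. Their samples differ in $n\nu$ observations on average, so the rejection probabilities of an $\epsilon$-DP test differ by at most $n\nu\epsilon=1/4$. Their separation is $\nu\|x\|_1^p\asymp\log^p(en\epsilon)/(n\epsilon)$.\qed

\end{document}
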